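# The Skein Module of the Unknot Embeds in the Skein Module of Every Knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kauffman bracket skein module of a knot complement is a module over the skein algebra of the torus. For the unknot it is a special case of the basic representation of Zhedanov's algebra $AW(3)$. Berest and Samuelson conjectured that this module embeds in the skein module of every knot. The conjecture is proved here whenever the skein parameter is an indeterminate or a complex number which is not a root of unity. The embedding is the restriction to antisymmetric Laurent polynomials of a map defined by Hattori–Stallings traces, and over a field it preserves all colored Jones evaluations. As an application, the colored Jones polynomial of every two-bridge knot is shown to satisfy an inhomogeneous recursion.

## 1 Introduction

Bullock & Przytycki [6] and Frohman & Gelca [7] determined in 2000 the Kauffman bracket skein algebra of the torus. It acts on the skein module $N_{\mathcal K}$ of the complement of any knot $\mathcal K\subset S^3$. After rescaling, the meridian and the longitude satisfy the relations of Zhedanov's algebra $AW(3)$ [22] for special structure constants. The module $N_\circ$ of the unknot is then the basic representation of $AW(3)$, with Chebyshev polynomials in the role of Askey–Wilson polynomials.

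In 2014 Berest & Samuelson [4, Conjecture 2] conjectured that for every knot there is an embedding of modules
$$N_\circ\hookrightarrow N_{\mathcal K}.$$
This is a quantum version of the fact that $L-1$ divides the $A$-polynomial. They proved it for the $(2,2p+1)$ torus knots and the figure eight knot, from explicit computations of the skein modules, and for two-bridge knots at the classical value of the parameter. I know of no further cases in the literature. The difficulty is that the embedding does not in general send the empty link to the empty link, and no topological candidate for its image was available.

In this paper the conjecture is proved for all knots, both when the skein parameter is not a root of unity (Theorem 6.2) and when it is an indeterminate (Corollary 6.3). Roots of unity are not treated.

Berest and Samuelson also observed that their conjecture bears on inhomogeneous recursions for the colored Jones polynomial. A homogeneous recursion always exists [8], and inhomogeneous ones have been computed for families such as the twist knots [10]. We obtain one for a class of knots which includes all two-bridge knots (Corollary 6.4).

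Two steps of the proof have counterparts in Koornwinder's comparison [16] of $AW(3)$ with the double affine Hecke algebra. He passes from symmetric to arbitrary Laurent polynomials, where the symmetric theory reappears on an eigenspace of the generator $T_1$. He also carries operator identities back to an abstractly defined algebra, by showing that an ordered spanning set acts linearly independently. Both steps occur here, and in the second we follow his example. We map all Laurent polynomials to $N_{\mathcal K}$ and then restrict to the eigenspace $T_1=-1$. The map is built from operators on tensor products of quantum group modules, and a faithfulness theorem turns these operators into skeins.

The algebra of operators that we use is known. It goes back to Alekseev [1] and was studied in detail by Baseilhac & Roche [2]; see also the internal skein algebras of [11]. The new step is to take a trace, in the sense of Hattori and Stallings [19, 3], of a braid acting on the Koszul resolution of a module of Verma type over this algebra. This was suggested by the determinant formula of Huynh & Lê [13] for the colored Jones polynomial. That formula rests on the quantum MacMahon master theorem [9], which Hai & Lorenz [12] proved by means of a Koszul complex.

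Section 2 recalls the skein modules. Section 3 gives the faithfulness theorem and the Koszul resolution. A trace with values in $N_{\mathcal K}$ is defined in Section 4, and it is applied to the resolution in Section 5. The embedding and its consequences follow in Section 6.

**Conventions**

Unless stated otherwise, $\Bbbk$ is a field of characteristic zero, $A\in\Bbbk$ is nonzero and not a root of unity, and $q:=A^2$. A crossing is resolved with coefficients $A$ and $A^{-1}$, and a trivial loop has the value $-q-q^{-1}$. Our $A$ is the $q$ of [4]. Laurent polynomials in $z$ are written $f[z]$. The Chebyshev polynomials $S_k$ are defined by
$$S_k(z+z^{-1})=\frac{z^{k+1}-z^{-k-1}}{z-z^{-1}}.$$

## 2 The skein module of a knot complement

Let $x$ be the meridian of $\mathcal K$ and $\ell$ the longitude with linking number zero. There is a third simple closed curve $\zeta$ on the boundary torus such that
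$$Ax\ell-A^{-1}\ell x=(A^2-A^{-2})\zeta,\qquad A\zeta x-A^{-1}x\zeta=(A^2-A^{-2})\ell. \tag{2.1}$$
The curves $x,\ell,\zeta$ generate the skein algebra of the torus over $\mathbb Z[A^{\pm1}]$, see [6]. Over $\Bbbk$ it is therefore generated by $x$ and $\ell$.

For the unknot we have $N_\circ=\Bbbk[x]$, with
$$\ell\, S_k(x)=-(q^{k+1}+q^{-k-1})\,S_k(x). \tag{2.2}$$
Let $x$ and $\ell$ also act on $\Bbbk[z^{\pm1}]$, by
$$(xf)[z]:=-(z+z^{-1})f[z],\qquad (\ell f)[z]:=-f[qz]-f[q^{-1}z]. \tag{2.3}$$
Up to sign these are the operators $Z+Z^{-1}$ and $D$ of [16, §3] for $(a,b,c,d)=(1,-1,A,-A)$. For these parameters $T_1$ is the reflection $z\mapsto z^{-1}$. By (2.2) the map
$$\iota:\ p(x)\mapsto \frac{z-z^{-1}}{2(q-q^{-1})}\,p(-z-z^{-1}) \tag{2.4}$$
commutes with $x$ and $\ell$. It identifies $N_\circ$ with the antisymmetric Laurent polynomials.

For $s\in N_{\mathcal K}$ and $m\ge1$ let $J_m(s)$ be the Kauffman bracket of $S_{m-1}(\ell)s$ in $S^3$, and put $J_0:=0$. Thus $J_m(\emptyset)$ is, up to sign, the $m$-th colored Jones polynomial of $\mathcal K$. For $m\geq1$ we have
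$$J_m(\ell s)=J_{m+1}(s)+J_{m-1}(s),\qquad J_m(xs)=-(q^m+q^{-m})J_m(s). \tag{2.5}$$
For the unknot,
$$J_m(p(x))=(-1)^{m-1}\,\frac{q^m-q^{-m}}{q-q^{-1}}\;p(-q^m-q^{-m}). \tag{2.6}$$

## 3 A PBW-type theorem for tangle operators

Let $U=U_q(\mathfrak{sl}_2)$ have generators $E,F,K^{\pm1}$ with
$$KE=q^2EK,\qquad KF=q^{-2}FK,\qquad [E,F]=\frac{K-K^{-1}}{q-q^{-1}},$$
$$\Delta E=E\otimes1+K\otimes E,\qquad \Delta F=F\otimes K^{-1}+1\otimes F,\qquad \Delta K=K\otimes K,$$
and antipode $S$. It is graded by $\deg E=2$, $\deg F=-2$, $\deg K=0$. The element
$$C:=(q-q^{-1})^2FE+qK+q^{-1}K^{-1}$$
is central. Let $V_m$ be the simple module of type 1 and dimension $m$, and put $V:=V_2$. The algebra $U$ acts faithfully on $H:=\bigoplus_{m\ge1}V_m$, see [14].

Write $\mathrm{wt}$ for the weight operator, so that $K=q^{\mathrm{wt}}$. The braiding and the pivotal element are
$$c:=\mathrm{flip}\circ A^{\mathrm{wt}\otimes\mathrm{wt}}\sum_{k\ge0}r_k\,F^k\otimes E^k,\qquad g:=(-1)^{\mathr{wt}}K^{-1}, \tag{3.1}$$
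with the usual constants $r_0=1$, $r_1=q-q^{-1},\dots$. We have $S^2(h)=ghg^{-1}$. With this sign in $g$, the Reshetikhin–Turaev functor on $V$-colored tangles obeys the Kauffman relations. It identifies Temperley–Lieb skeins with the $U$-linear maps between tensor powers of $V$, see [20, 21]. So skeins may contain strands with finite-dimensional colors and coupons labeled by $U$-linear maps. The letters $W,W'$ will denote finite-dimensional modules of type 1.

On linear maps between $U$-modules we use the adjoint action
$$a\triangleleft h:=\sum S(h_{(1)})\,a\,h_{(2)}.$$
Its invariants are the $U$-linear maps. On a sum of finite-dimensional modules for this action, $a\mapsto a^\natural$ denotes the equivariant projection onto the invariants. It commutes with composition with $U$-linear maps.

Let $\mathcal F\subset U$ be the subalgebra generated by $K$, $E$, $KF$ and $C$. Part (b) of the next lemma is a case of the results of Joseph & Letzter [15].

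**Lemma 3.1.**

(a) *The elements $C^iK^jE^k$ and $(KF)^{k+1}C^iK^j$ $(i,j,k\ge0)$ form a basis of $\mathcal F$. The space $\mathcal F/\mathcal FE$ vanishes in positive degrees, and its part of degree zero is $\Bbbk[K^{\pm1}]$.*

(b) *The matrix coefficients, with respect to $W$, of the double braiding $c_{W,H}\,c_{H,W}$ give a linear bijection $\bigoplus_{W\ \mathrm{simple}}W^*\otimes W\to\mathcal F$.*

*Proof.* We have
$$(q-q^{-1})^2(KF)E=CK-qK^2-q^{-1}, \tag{3.2}$$
and $E(KF)$ is likewise a polynomial in $C$ and $K$. So the listed elements span $\mathcal F$. They are independent by the PBW theorem for $U$. The degree zero part of $\mathcal F/\mathcal FE$ is the quotient of $\Bbbk[C,K]$ by the right-hand side of (3.2), which is $\Bbbk[K^{\pm1}]$.

For $W=V$, formula (3.1) gives the four coefficients
$$K,\qquad (q-q^{-1})KF,\qquad q^{-1}(q-q^{-1})E,\qquad q^{-1}C-q^{-2}K.$$
Let $\mathcal L$ be their span. If $k$ parallel strands encircle a strand colored by $H$, they can be pulled to different heights. Hence the coefficients for $W=V^{\otimes k}$ span $\mathcal L^k$. It follows that $\mathcal L^k+\mathcal L^{k-1}$ is the image of $\bigoplus_{j\le k}V_{j+1}^*\otimes V_{j+1}$.

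By (3.2) we have $1\in\mathcal L^2$. So this image contains all basis elements of length at most $k$ in the four generators. There are $\sum_{j\le k}(j+1)^2$ of these, which proves (b). ∎

Now fix $n\geq1$ and consider a cube with $n$ vertical strands, called *poles*. Color the poles by $H$ and put $\mathbf H:=H^{\otimes n}$. A tangle in the complement of the poles, with its end points on the bottom and top faces to the right of the poles, gives a $U$-linear operator
$$T:\mathbf H\otimes W\to\mathbf H\otimes W'.$$
Its *coefficients* are the operators $(1\otimes\xi)\,T(\,\cdot\otimes w)$ on $\mathbf H$, where $w\in W$ and $\xi\in W'^*$. Let $\mathcal A$ be the span of the coefficients of all such tangles.

By bending strands we see that $\mathcal A$ is already spanned by the coefficients $T_w$ of tangles with $W'$ trivial. It is also spanned by the coefficients $T_\xi$ of tangles with $W$ trivial. Stacking of tangles shows that $\mathcal A$ is an algebra. Since $T_w\triangleleft h=T_{S(h)w}$, it is a sum of finite-dimensional modules for the adjoint action. In particular it is graded by weight.

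Write $E_j,K_j,C_j$ for the action of $E,K,C$ on the $j$-th factor of $\mathbf H$. For $h\in U$ write $h^{(j)}$ for the action of $h$, through the coproduct, on the factors $j,j+1,\dots,n$. A small loop around the $j$-th pole has the operator $-C_j$. So $C_j$ is a central element of $\mathcal A$.

The following theorem is essentially contained in [1, 2]. We prove it in the form that we need.

**Theorem 3.2.**

(a) *The map $h_1\otimes\dots\otimes h_n\mapsto h_1^{(1)}h_2^{(2)}\cdots h_n^{(n)}$ is a linear bijection $\mathcal F^{\otimes n}\to\mathcal A$.*

(b) *Sending a skein to its operator is a bijection from the skein module of the complement of the poles onto the invariants $\mathcal A^U$.*

*Proof.* Let $\lambda_j$ be an arc which comes from the right, encircles the poles $j,\dots,n$ and returns. Place these arcs at different heights, with $\lambda_1$ highest. The complement of the poles is a handlebody. It consists of a ball on the right and $n$ handles with cores $\lambda_j$.

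For simple colors $\mathbf W=(W_1,\dots,W_n)$ the arcs form a tangle
$$\lambda^{\mathbf W}:\mathbf H\otimes X_{\mathbf W}\to\mathbf H,$$
where $X_{\mathbf W}$ is a tensor product of the modules $W_j\otimes W_j^*$. Any tangle with $W'$ trivial can be isotoped so that it runs through each handle in parallel strands. Decompose these strands into simple colors. Then the tangle becomes a linear combination of skeins
$$\lambda^{\mathbf W}\circ(1\otimes\phi),\qquad \phi\in\operatorname{Hom}_U(W,X_{\mathbf W}). \tag{3.3}$$
So the coefficients of the $\lambda^{\mathbf W}$ span $\mathcal A$. By Lemma 3.1(b), the resulting surjection $\bigoplus_{\mathbf W}X_{\mathbf W}\to\mathcal A$ is the map in (a).

This map is injective, even on $U^{\otimes n}$. Indeed, $U^{\otimes n}$ acts faithfully on $\mathbf H$. Moreover, the map $h\otimes a\mapsto\sum h_{(1)}\otimes h_{(2)}^{(2)}a$ on $U\otimes U^{\otimes(n-1)}$ can be inverted by means of the antipode, so induction on $n$ applies. This proves (a).

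Taking invariants gives a bijection $\bigoplus_{\mathbf W}X_{\mathbf W}^U\to\mathcal A^U$. By (3.3) with $W$ trivial, it factors through a surjection onto the skein module. This proves (b). ∎

We have $E^{(j)}=E_j+K_jE^{(j+1)}$. It follows that the elements $E^{(1)},\dots,E^{(n)}$ of $\mathcal A$ commute. Put
$$\mathcal I:=\sum_{j=1}^n\mathcal AE^{(j)},\qquad \mathcal M:=\mathcal A/\mathcal I,\qquad B:=\Bbbk[z_1^{\pm1},\dots,z_n^{\pm1}].$$
An element $a\in\mathcal A_0$ acts by a scalar on the vector of highest weight in $V_{m_1}\otimes\dots\otimes V_{m_n}$. This scalar is the value at $z_j=q^{m_j}$ of a Laurent polynomial $\chi(a)\in B$. The map $\chi:\mathcal A_0\to B$ is an algebra homomorphism, and
$$\chi(C_j)=z_j+z_j^{-1},\qquad \chi(K^{(j)})=\prod_{i\ge j}q^{-1}z_i. \tag{3.4}$$

**Proposition 3.3.** *The Koszul complex of the right multiplications by $E^{(1)},\dots,E^{(n)}$ on $\mathcal A$ is a free resolution of the left module $\mathcal M$. This module vanishes in positive degrees, and $\chi$ induces a bijection $\mathcal M_0\to B$. In particular, $\mathcal I=\mathcal A\,\mathcal A_{>0}$.*

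*Proof.* We use induction on $n$. Let $\mathcal A'$ and $\mathcal M'$ belong to the poles $2,\dots,n$, with $\mathcal A'=\mathcal M'=\Bbbk$ if $n=1$. By Theorem 3.2(a), $\mathcal A\cong\mathcal F\otimes\mathcal A'$ as right $\mathcal A'$-modules. So the Koszul complex of $E^{(2)},\dots,E^{(n)}$ on $\mathcal A$ resolves $\mathcal F\otimes\mathcal M'$.

For $h\in\mathcal F$ and $a\in\mathcal A'$ we compute
$$h^{(1)}a\,E^{(1)}=(hE)^{(1)}a+(hK)^{(1)}(a\triangleleft E).$$
Here $a\triangleleft E$ lies in $\mathcal A'$, and its degree exceeds that of $a$ by 2. Filter $\mathcal F\otimes\mathcal M'$ by the subspaces $\mathcal F\otimes\mathcal M'_{\ge-d}$, $d\geq0$. On the associated graded space, right multiplication by $E^{(1)}$ becomes $h\otimes a\mapsto hE\otimes a$, which is injective. Hence right multiplication by $E^{(1)}$ is injective on $\mathcal F\otimes\mathcal M'$, and the full Koszul complex is a resolution. Its cokernel $\mathcal M$ has associated graded space $(\mathcal F/\mathcal FE)\otimes\mathcal M'$.

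By Lemma 3.1(a), $\mathcal M$ therefore vanishes in positive degrees. Also, $\mathcal M_0$ has a basis of products $h_1^{(1)}\cdots h_n^{(n)}$, where each $h_j\in\mathcal F_0$ represents an integer power of $K$. The map $\chi$ vanishes on $\mathcal I_0$. It sends these products to the Laurent monomials in $\chi(K^{(1)}),\dots,\chi(K^{(n)})$, and these form a basis of $B$. ∎

## 4 A trace with values in the skein module

Write $\mathcal K$ as the closure of a braid $\beta$ on $n$ strands. After Markov stabilizations we may assume that $\beta$ has exponent sum zero. Then the blackboard parallel of $\mathcal K$ is $\ell$. The permutation of $\beta$ is an even $n$-cycle, so $n$ is odd.

We also write $\beta$ for the operator of the braid on $\mathbf H$. Stacking with $\beta^{-1}$, above or below, turns a tangle in the complement of $\beta$ into a tangle in the complement of the poles. Hence the coefficients of tangles in the complement of $\beta$ span $\mathcal A\beta=\beta\mathcal A$. Put
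$$\mathbf b:=\beta g^{-1},\qquad \mathcal T:=\mathcal A\mathbf b=\mathbf b\mathcal A.$$
This is a graded $\mathcal A$-bimodule, free of rank one on either side.

By Theorem 3.2(b), an element of $\mathcal A^U\beta$ is the operator of a unique closed skein in the complement of $\beta$. Closing the braid gives a linear map $\mathrm{cl}:\mathcal A^U\beta\to N_{\mathcal K}$. Define
$$\tau:\mathcal T\to N_{\mathcal K},\qquad \tau(a\mathbf b):=\mathrm{cl}(a^\natural\beta).$$

For an operator $Z$ on $\mathbf H\otimes W$ put
$$\mathrm{tr}^{\pm}Z:=(1\otimes\mathrm{tr}_W)\bigl(Z(1\otimes g^{\pm1})\bigr).$$
If $Z$ comes from a tangle in the complement of $\beta$, then $\mathrm{tr}^+Z$ comes from closing the $W$-strands on the right. In $S^3$ these closing arcs can be swung round so that they follow the closing arcs of the braid. Thus $\mathrm{cl}(\mathrm{tr}^+Z)$ is the ordinary closure of the tangle. In particular, it is unchanged when the tangle is cut in two and the pieces are interchanged.

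**Lemma 4.1.** *Let $M,M'$ be finite-dimensional modules of type 1. For linear maps $\phi:W'\to W$ and $Z:M\otimes W\to M'\otimes W$ we have*
$$(1_M\otimes\phi)^\natural=1_M\otimes\phi^\natural,\qquad (\mathrm{tr}^-Z)^\natural=\mathrm{tr}^+(Z^\natural).$$

*Proof.* The first identity follows from $(1\otimes\phi)\triangleleft h=1\otimes(\phi\triangleleft h)$.

Since $S^2(h)=ghg^{-1}$, the functional $a\mapsto\mathrm{tr}(g^{-1}a)$ is invariant under the adjoint action. So
$$\mathrm{tr}(g^{-1}a)=\mathrm{tr}(g^{-1}a^\natural), \tag{4.1}$$
and the right-hand side is the quantum trace of $a^\natural$.

Both sides of the second identity are $U$-linear. Compose them with a $U$-linear map $f:M'\to M$ and take the quantum trace. By (4.1), both give the quantum trace of $(f\otimes1)Z^\natural$ on $M\otimes W$. The quantum dimensions of simple modules are nonzero, so these tests determine a $U$-linear map. ∎

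The operators in $\mathcal A$ and $\mathcal T$ are natural in the colors of the poles. So they also act on $(H\otimes V)^{\otimes n}$, and identities between them persist. Let
$$\Omega:(H\otimes V)^{\otimes n}\to\mathbf H\otimes V^{\otimes n}$$
be the product of inverse braidings $c_{H,V}^{-1}$ which moves each factor $V$ to the right past the later factors $H$. For $y$ in $\mathcal A$ or $\mathcal T$ put
$$\Lambda(y):=\Omega\,y\,\Omega^{-1}.$$
View $\Lambda(y)$ as a matrix with respect to the weight basis of $V^{\otimes n}$, indexed by $\epsilon\in\{\pm1\}^n$. Coloring a pole by $H\otimes V$ amounts to adding a parallel $V$-strand to the tangle. Hence $\Lambda(y)$ has entries in $\mathcal A$ if $y\in\mathcal A$, and in $\mathcal T$ if $y\in\mathcal T$. The map $\Lambda$ respects the products $\mathcal A\mathcal A$, $\mathcal A\mathcal T$ and $\mathcal T\mathcal A$.

**Proposition 4.2.** *For $a\in\mathcal A$, $y\in\mathcal T$ and $m\geq1$ we have*
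$$\tau(ay)=\tau(ya), \tag{4.2}$$
$$x\,\tau(y)=-\tau(C_ny), \tag{4.3}$$
$$\ell\,\tau(y)=\sum_\epsilon\tau\bigl(\Lambda(y)_{\epsilon\epsilon}\bigr), \tag{4.4}$$
$$J_m(\tau(y))=\mathrm{tr}\bigl(y\mid V_m^{\otimes n}\bigr). \tag{4.5}$$

*Proof.* For (4.2) we may take $a=T_w$ and $y=T'_\xi\,g^{-1}$. Here $T:\mathbf H\otimes W\to\mathbf H$ is a tangle in the complement of the poles, and $T':\mathbf H\to\mathbf H\otimes W'$ is a tangle in the complement of $\beta$. Let $\phi:W'\to W$ be the map $v\mapsto\xi(v)w$. Since $g^{-1}T_w=T_{g^{-1}w}\,g^{-1}$, we have
$$ay=T(1\otimes\phi)T'\,g^{-1},\qquad ya=\mathrm{tr}^-\bigl((1\otimes\phi)T'T\bigr)\,g^{-1}.$$
Lemma 4.1, applied to each summand of $\mathbf H$, gives
$$\tau(ay)=\mathrm{cl}\bigl(T(1\otimes\phi^\natural)T'\bigr),\qquad \tau(ya)=\mathrm{cl}\bigl(\mathrm{tr}^+((1\otimes\phi^\natural)T'T)\bigr).$$
The map $\phi^\natural$ is $U$-linear, so it is a coupon. The two closures are isotopic, and (4.2) follows.

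For the other formulas write $y=a\mathbf b$. Formula (4.3) holds because $-C_n$ is the operator of a meridian. Formula (4.5) follows from (4.1), because $J_m(\tau(y))$ is the quantum trace of $a^\natural\beta$ on $V_m^{\otimes n}$.

For (4.4) put $Z:=\Omega\,a\beta\,\Omega^{-1}$. Then
$$\sum_\epsilon\Lambda(y)_{\epsilon\epsilon}=(\mathrm{tr}^-Z)\,g^{-1},\qquad Z^\natural=\Omega\,a^\natural\beta\,\Omega^{-1}.$$
By Lemma 4.1 the right-hand side of (4.4) is $\mathrm{cl}(\mathrm{tr}^+(Z^\natural))$. In this closure $\Omega$ cancels against $\Omega^{-1}$. What remains is the skein $\mathrm{cl}(a^\natural\beta)$ together with a blackboard parallel of $\mathcal K$ which runs close to the knot. This is $\ell\,\tau(y)$. ∎

Order the indices $\epsilon$ componentwise, and put $|\epsilon|:=\epsilon_1+\dots+\epsilon_n$.

**Lemma 4.3.** *The entries of $\Lambda(E^{(j)})$ and $\Lambda(K^{(j)})$ in position $(\epsilon,\epsilon')$ vanish unless $\epsilon\ge\epsilon'$. The diagonal entries are*
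$$\Lambda(E^{(j)})_{\epsilon\epsilon}=q^{-\epsilon_1-\dots-\epsilon_{j-1}}E^{(j)},\qquad \Lambda(K^{(j)})_{\epsilon\epsilon}=q^{\epsilon_j+\dots+\epsilon_n}K^{(j)}.$$

*Proof.* Identify $(H\otimes V)^{\otimes n}$ with $\mathbf H\otimes V^{\otimes n}$ by permuting the factors. By (3.1), $\Omega$ never lowers the weight of a factor $V$. So $\Omega$ is triangular, and its diagonal entries are
$$\prod_{l<i}A^{-\epsilon_l\,\mathrm{wt}_i},$$
where $\mathrm{wt}_i$ is the weight on the $i$-th factor $H$.

The action of $E^{(j)}$ on $(H\otimes V)^{\otimes n}$ is triangular as well, with diagonal entries
$$\sum_{i\ge j}q^{\epsilon_j+\dots+\epsilon_{i-1}}K_j\cdots K_{i-1}E_i.$$
Conjugation by the diagonal entry of $\Omega$ multiplies the $i$-th term by $q^{-\epsilon_1-\dots-\epsilon_{i-1}}$. This gives the first formula. The action of $K^{(j)}$ is diagonal, and its entries commute with the diagonal entries of $\Omega$. This gives the second. ∎

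## 5 A map from Laurent polynomials to the skein module

Let $Q$ be a left $\mathcal A$-module with a finite resolution by free modules of finite rank. Write these modules as spaces of row vectors, so that the differentials are right multiplications by matrices $d_p$.

A *twisted endomorphism* of $Q$ is a module map $\varphi:Q\to\mathcal T\otimes_{\mathcal A}Q$. It lifts to matrices $Y_p$ over $\mathcal T$ with $Y_pd_p=d_pY_{p-1}$, and the lift is unique up to homotopy. Put
$$\operatorname{Tr}\varphi:=\sum_p(-1)^p\sum_i\tau\bigl((Y_p)_{ii}\bigr)\in N_{\mathcal K}. \tag{5.1}$$
This is the Hattori–Stallings trace [19, 3] with coefficients in $\mathcal T$, followed by $\tau$. Because of (4.2), the usual proofs give its usual properties:

- It is independent of the lift and of the resolution, and it is linear in $\varphi$.
- It takes the same value on the two composites of $\varphi$ with an ordinary endomorphism of $Q$.
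- It is additive over $\varphi$-stable filtrations whose quotients have such resolutions. For this one uses the horseshoe lemma and a block triangular lift.
- On a direct sum it is the sum of the traces of the diagonal blocks.

We apply this to $\mathcal M$. Conjugation by $\mathbf b$ preserves the grading of $\mathcal A$. By Proposition 3.3 it therefore preserves $\mathcal I$, and
$$\mathcal T\otimes_{\mathcal A}\mathcal M=\mathcal T/\mathcal I\mathbf b.$$
For $a\in\mathcal A_0$, right multiplication by $a$ is an endomorphism of $\mathcal M$, and right multiplication by $a\mathbf b$ is a twisted endomorphism. Both depend only on $f=\chi(a)\in B$. We denote them by $f$ and $f\mathbf b$. All endomorphisms and twisted endomorphisms of degree zero are of this form, since they are determined by the image of $1$.

The operator $\mathbf b$ sends vectors of highest weight to nonzero multiples of vectors of highest weight, and it permutes the colors. Hence
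$$\mathbf b\,f=\pi(f)\,\mathbf b\qquad(f\in B), \tag{5.2}$$
where $\pi$ permutes $z_1,\dots,z_n$ by an $n$-cycle. By (5.2) and the cyclic property, $\operatorname{Tr}(f\mathbf b)$ vanishes when $f$ lies in the ideal generated by all $z_i-\pi(z_i)$. So $\operatorname{Tr}(f\mathbf b)$ depends only on the restriction of $f$ to the diagonal $z_1=\dots=z_n$.

**Definition 5.1.** The linear map $\Theta:\Bbbk[z^{\pm1}]\to N_{\mathcal K}$ is given by
$$\Theta(f):=\operatorname{Tr}\bigl(q^nz_1^{-n}f[z_1]\,\mathbf b\bigr).$$

**Proposition 5.2.** *There are $\alpha_+,\alpha_-\in\Bbbk[z^{\pm1}]$ such that, for all $f$,*
$$x\,\Theta(f)=-\Theta\bigl((z+z^{-1})f\bigr),\qquad \ell\,\Theta(f)=\Theta\bigl(\alpha_+[z]\,f[qz]+\alpha_-[z]\,f[q^{-1}z]\bigr).$$

*Proof.* Since $C_n$ is central, multiplying a lift by $C_n$ gives a lift of the product with $C_n$. So the first formula follows from (4.3) and (3.4).

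For the second formula let $f\in B$, and let $(Y_p)$ lift $f\mathbf b$ to the Koszul resolution of $\mathcal M$. Apply $\Lambda$ to all entries of the $d_p$ and the $Y_p$. The matrices $\Lambda(d_p)$ form the Koszul complex of the commuting matrices $\Lambda(E^{(j)})$, acting on rows of length $2^n$. The matrices $\Lambda(Y_p)$ form a twisted chain map of this complex.

Let $\xi_\epsilon$ be the standard basis rows. Filter the complex by the span of the $\xi_\epsilon$ with $|\epsilon|\le d$. By Lemma 4.3, each quotient is a direct sum of Koszul complexes of nonzero scalar multiples of the $E^{(j)}$. So by Proposition 3.3 the complex resolves a module $Q$, which has a filtration with
$$Q_d/Q_{d-2}=\bigoplus_{|\epsilon|=d}\mathcal M\,\xi_\epsilon. \tag{5.3}$$
Right multiplication by $\Lambda(a)$, for $a\in\mathcal A_0$, gives an action of $B$ on $Q$. Right multiplication by $\Lambda(\mathbf b)$ is a twisted endomorphism of $Q$, and (5.2) continues to hold. By (4.4) and (5.1),
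$$\ell\,\operatorname{Tr}(f\mathbf b\mid\mathcal M)=\operatorname{Tr}(f\mathbf b\mid Q). \tag{5.4}$$

Give $\xi_\epsilon$ the degree $-|\epsilon|$. Then $Q$ is graded, and $B$ and $\mathbf b$ act with degree zero. The submodule $Q_d$ is generated in degrees $\ge-d$, while $Q/Q_d$ vanishes in these degrees. So $B$ and $\mathbf b$ preserve the filtration. On the quotient (5.3), an element $f\in B$ acts by a matrix $\rho(f)$ over $B$, and $\mathbf b$ acts by a matrix $\rho(\mathbf b)$ over $B\mathbf b$.

The algebra $B$ is generated by the $\chi(K^{(j)})$ and their inverses. So Lemma 4.3 shows that $\rho(f)$ is diagonal, with
$$\rho(f)_{\epsilon\epsilon}=f[q^{\epsilon_1}z_1,\dots,q^{\epsilon_n}z_n].$$
Write $\rho(\mathbf b)_{\epsilon\epsilon}=u_\epsilon\mathbf b$. If $\pi(z_i)=z_{i'}$, then (5.2) with $f=z_i$ gives
$$(q^{\epsilon_i}-q^{\epsilon_{i'}})\,u_\epsilon=0.$$
As $\pi$ is an $n$-cycle, $u_\epsilon=0$ unless $\epsilon=\pm(1,\dots,1)$. Call the two remaining elements $u_\pm$. By (5.4) and additivity,
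$$\ell\,\operatorname{Tr}(f\mathbf b)=\sum_\pm\operatorname{Tr}\bigl(f[q^{\pm1}z_1,\dots,q^{\pm1}z_n]\,u_\pm\mathbf b\bigr).$$
Restriction to the diagonal gives the result, with $\alpha_\pm[z]=q^{\mp n}u_\pm[z,\dots,z]$. ∎

**Proposition 5.3.** *For each $m\ge1$ there is $\gamma_m\in\Bbbk$ such that, for all $f$,*
$$J_m(\Theta(f))=(-1)^{m-1}f[q^m]+\gamma_m\,f[q^{-m}].$$

*Proof.* Let the matrices $d_p$ and $Y_p$ act from the left on columns with entries in $V_m^{\otimes n}$. This gives a finite-dimensional cochain complex with a chain map. Lifts are unique up to homotopy. So $B$ and $\mathbf b$ act on the cohomology, and they satisfy (5.2). By (4.5) and (5.1), for $f\in B$ the number $J_m(\operatorname{Tr}(f\mathbf b))$ is the alternating trace of $f\mathbf b$ on this cohomology.

The element $z_i+z_i^{-1}$ lifts to the central element $C_i$, which acts as $q^m+q^{-m}$. Hence the cohomology is a direct sum of joint eigenspaces on which each $z_i$ equals $q^m$ or $q^{-m}$. The operator $\mathbf b$ permutes these eigenspaces by an $n$-cycle of the coordinates. Only two of them contribute to the trace: the one where all $z_i=q^m$ and the one where all $z_i=q^{-m}$. The second gives the term $\gamma_mf[q^{-m}]$.

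On the first, $\chi(K^{(1)})$ acts as $q^{n(m-1)}$. Since $K^{(1)}E^{(j)}=q^2E^{(j)}K^{(1)}$, a lift of $K^{(1)}$ is given by $q^{-2p}K^{(1)}$ in cochain degree $p$. This lift has the eigenvalue $q^{n(m-1)}$ only for $p=0$, and only on the vector $v$ of highest weight in $V_m^{\otimes n}$. The vector $v$ is a cocycle with all $z_i=q^m$. So it spans the first eigenspace.

Since $\beta$ has exponent sum zero, $\beta v=v$. Since $n$ is odd,
$$\mathbf bv=g^{-1}v=(-1)^{m-1}q^{n(m-1)}v.$$
The factor $q^nz_1^{-n}$ in Definition 5.1 cancels the power of $q$. ∎

**Remark 5.4.** For the trivial braid on one strand and $f=(q^{-1}z)^k$ with $k\ge1$, the definition gives
$$\Theta(f)=(1-q^{-2k})\,\tau(K^{k-1}\mathbf b).$$
By (4.5) and a geometric sum, $J_m(\Theta(f))=(-1)^{m-1}(f[q^m]-f[q^{-m}])$. We will now see that this holds for every knot.

## 6 The embedding of the skein module of the unknot

The unknown quantities $\alpha_\pm$ and $\gamma_m$ can be found without any computation with the braid.

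**Theorem 6.1.** *The map $\Theta$ intertwines the operators (2.3) with the meridian and the longitude. Moreover, for $m\geq1$,*
$$J_m(\Theta(f))=(-1)^{m-1}\bigl(f[q^m]-f[q^{-m}]\bigr). \tag{6.1}$$

*Proof.* Substitute Propositions 5.2 and 5.3 in the identity
$$J_m(\ell\,\Theta(f))=J_{m+1}(\Theta(f))+J_{m-1}(\Theta(f)).$$
For $m\ge2$ both sides are linear combinations of the values of $f$ at the four distinct points $q^{m\pm1}$ and $q^{-m\pm1}$. These values can be prescribed arbitrarily. The coefficients of $f[q^{m\pm1}]$ give $\alpha_\pm[q^m]=-1$. This holds for infinitely many values of $q^m$, so $\alpha_\pm=-1$. The first statement follows.

The coefficients of $f[q^{-m-1}]$ now give $\gamma_{m+1}=-\gamma_m$ for all $m\ge1$. For $m=1$ we have $J_0=0$, and the coefficient of $f[1]$ gives $1+\gamma_1=0$. Hence $\gamma_m=(-1)^m$. ∎

**Theorem 6.2.** *For every knot $\mathcal K\subset S^3$, the map*
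$$\Psi:=\Theta\circ\iota:\ N_\circ\to N_{\mathcal K}$$
*is an embedding of modules over the skein algebra of the torus. It satisfies $J_m(\Psi(s))=J_m(s)$ for all $s\in N_\circ$ and all $m\ge1$.*

*Proof.* By (2.4) and Theorem 6.1, $\Psi$ commutes with $x$ and $\ell$, and these generate the algebra. The identity $J_m\circ\Psi=J_m$ follows from (6.1), (2.4) and (2.6). If $\Psi(p(x))=0$, then by (2.6) the polynomial $p$ vanishes at the infinitely many points $-q^m-q^{-m}$. So $p=0$. ∎

**Corollary 6.3.** *Let $A$ be an indeterminate, and let $R$ be $\mathbb Z[A^{\pm1}]$ or $\mathbb C[A^{\pm1}]$. For every knot, the skein module $N_\circ(R)$ embeds in $N_{\mathcal K}(R)$ as a module over the skein algebra of the torus over $R$.*

*Proof.* In $N_\circ(R)=R[x]$ the empty link satisfies
$$\ell\,\emptyset=-(q+q^{-1})\,\emptyset,\qquad \zeta\,\emptyset=\omega\,x\,\emptyset, \tag{6.2}$$
where $\omega\in R$ is a framing factor. Apply Theorem 6.2 over the field of fractions of $R$. Some nonzero $R$-multiple of $\Psi(\emptyset)$ is the image of an element $u\in N_{\mathcal K}(R)$. This element satisfies the relations (6.2) up to $R$-torsion. After multiplying $u$ by another nonzero element of $R$, it satisfies them exactly.

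By (2.1), the products $\ell x^k$ and $\zeta x^k$ lie in $R[x]\ell+R[x]\zeta$. Hence the map $p(x)\mapsto p(x)u$ commutes with $x$, $\ell$ and $\zeta$. It is injective, because $R[x]$ is torsion free and the map becomes a nonzero multiple of $\Psi$ over the field of fractions. ∎

For the last result take $R=\mathbb C[A^{\pm1}]$. By Bullock and Przytycki & Sikora [5, 18], the quotient
$$\mathcal O:=N_{\mathcal K}(R)/(A+1)N_{\mathcal K}(R)$$
is the coordinate ring of the $SL_2(\mathbb C)$ character scheme of the knot group. A loop corresponds to minus its trace, and $\emptyset$ is the unit.

**Corollary 6.4.** *Suppose that $N_{\mathcal K}(R)$ is finitely generated over $R[x]$, and that the eigenvalue $-2$ of $\ell$ on $\mathbb C(x)\otimes_{\mathbb C[x]}\mathcal O$ has algebraic multiplicity at most one. Then there are $a_0,\dots,a_d,r\in R[z^{\pm1}]$ with $r\ne0$ such that*
$$\sum_{i=0}^d a_i[q^m]\,J_{m+i}(\emptyset)=(-1)^m\,r[q^m]\qquad(m\ge1).$$
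*All two-bridge knots satisfy the hypotheses.*

*Proof.* Consider sequences in $\mathbb C(A)$, indexed by $m$, modulo those which are eventually zero. They form a vector space over $\mathbb F:=\mathbb C(A,z)$, where $z$ acts as $q^m$. Let $L$ be the shift $m\mapsto m+1$, and let $J(s)$ be the sequence $(J_m(s))$. By (2.5) and (2.1),
$$J(\ell s)=(L+L^{-1})J(s),\qquad J(\zeta s)=-A^{-1}(z^{-1}L+zL^{-1})J(s). \tag{6.3}$$

Let $\mathcal D\subset\mathbb F$ be the localization of $\mathbb C[A,z]$ at the prime ideal $(A+1)$. It is a discrete valuation ring. Let $P$ be the $\mathcal D$-span of the sequences $J(s)$ with $s\in N_{\mathcal K}(R)$. It is finitely generated and torsion free, hence free. By (6.3) it is stable under $L^{\pm1}$.

The reduction $\overline P:=P/(A+1)P$ is a quotient of $\mathbb C(z)\otimes_{\mathbb C[x]}\mathcal O$, and $L+L^{-1}$ acts on it as $\ell$. So $-2$ is an eigenvalue of $L+L^{-1}$ on $\overline P$ of multiplicity at most one. If $G\subset\mathbb FP$ is a subspace stable under $L^{\pm1}$, then $G\cap P$ is a direct summand of $P$. Its reduction $\overline G$ is a stable subspace of $\overline P$.

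Let $G_1$ be the line spanned by the sequence $(-1)^m$. By Theorem 6.2 and (2.6) it contains $J(\Psi(\emptyset))$, so $G_1\subset\mathbb FP$. On the reduction of any $\mathcal D$-lattice in $G_1$ the operator $L$ acts as $-1$. Hence $-2$ does occur as an eigenvalue on $\overline P$, and the corresponding line in $\mathbb C(z)\otimes\mathcal O$ survives in $\overline P$. This line is a direct factor of the algebra, so the unit $\emptyset$ has a nonzero component in it.

Let $G_2$ be the span of all shifts of $J(\emptyset)$. By the previous paragraph, $-2$ is an eigenvalue on $\overline{G_2}$. If $G_1\not\subset G_2$, then $\overline{G_1+G_2}/\overline{G_2}$ is the reduction of a lattice in a copy of $G_1$. The eigenvalue $-2$ would then occur twice, which is impossible. So $G_1\subset G_2$. Shifting and clearing denominators gives the recursion for all large $m$. Multiplication by finitely many factors $z-q^k$ makes it valid for all $m\ge1$.

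Now let $\mathcal K$ be a two-bridge knot. Lê [17] proved that $N_{\mathcal K}(R)$ is free of finite rank over $R[x]$. The fiber of the character scheme at meridian trace $2$ consists of the trivial character, with multiplicity one, and of the irreducible parabolic characters (see [17, 23]). On the latter the longitude has trace $-2$ by Riley [23], so $\ell=2$ there. Thus the eigenvalue $-2$ has multiplicity one on this fiber. Its multiplicity over $\mathbb C(x)$ is therefore at most one. ∎

**Remark 6.5.** Theorem 6.2 gives, for every knot, a linear combination of links in its complement whose colored Jones evaluations are all those of the unknot. An inhomogeneous recursion for $J_m(\emptyset)$ requires in addition that this sequence of evaluations lies in the span of the shifts of $J(\emptyset)$. I have proved this only under the hypotheses of Corollary 6.4.
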